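\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\sal}{\mathrm{Sal}}
\newcommand{\bsal}{\overline{\sal}}
\DeclareMathOperator{\id}{id}

\title[The Salvetti complex and Artin monoids]{A direct comparison of the
Salvetti complex with the classifying space of an Artin monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Dobrinskaya, the classifying space of an Artin monoid has the
  homotopy type of the Salvetti complex. Paolini refined this to a homotopy
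  equivalence between the Morse complex of Ozornova's matching and the Salvetti
  complex, compatible with all the standard subcomplexes. We give a short proof
  of Paolini's theorem by means of an explicit simplicial map, which sends
  exactly one simplex of each Salvetti cell onto the corresponding essential
  cell. The proof uses no asphericity result and computes no attaching map.
\end{abstract}

\maketitle

\noindent {\bf Keywords:} Artin monoids, Salvetti complex, Classifying spaces,
Discrete Morse theory.

\vskip0.2cm

\noindent {\bf 2020 Mathematics Subject Classification:} 20F36, 55R35, 57Q70.

\section{Introduction}

The $K(\pi,1)$ conjecture asserts that the Salvetti complex of an Artin group
$A$ is aspherical. Deligne \cite{deligne} proved it in finite type, and a proof
in general has recently been announced \cite{openai}. Its link with the Artin
monoid $A^+$ was discovered by Dobrinskaya \cite{dobrinskaya}. Using
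configuration spaces, she showed that the classifying space $BA^+$ has the
homotopy type of the Salvetti complex, so that the conjecture holds precisely
when $BA^+\to BA$ is a homotopy equivalence. Ozornova \cite{ozornova} reproved
this criterion from discrete Morse theory, homotopy colimits and the work of
Charney and Davis \cite{charney-davis}. She also found two matchings which
reduce the bar complex of $A^+$ to the size of the Salvetti complex.

Paolini \cite{paolini} combined these matchings to collapse $BA^+$ to a finite
CW complex $Y$. His main theorem provides a homotopy equivalence from $Y$ to the
Salvetti complex which restricts to a homotopy equivalence on every standard
subcomplex. He constructs it by computing the attaching maps of the $2$-cells of
$Y$, and then extending over the higher cells by means of two asphericity results
in finite type: Deligne's theorem, and its analogue for $BA^+$.

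Here we prove the same theorem without any of these three ingredients. We start
from a map in the opposite direction: a simplicial map $\varphi$ from the
barycentric subdivision of the Salvetti complex to $BA^+$, given by a one-line
formula. Each Salvetti cell contains one simplex which $\varphi$ sends onto the
corresponding essential cell, and the Morse collapse pushes the image of the rest
of the Salvetti cell into lower cells of $Y$ (Lemma \ref{lemma:one-simplex}). The
gluing lemma then gives the homotopy equivalence, in the same way in all
dimensions. In particular $\varphi$ is an explicit form of Dobrinskaya's
equivalence. Neither universal covers nor the embedding of $A^+$ in $A$ are
needed.

The matching is Ozornova's; we restate it and include a short proof of its
acyclicity. The complex $Y$, the statement of Theorem \ref{thm:main} and the plan
of adding one cell at a time come from \cite{paolini}. The formula for $\varphi$
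uses the classical labelling of the faces of a Salvetti cell by positive lifts of
minimal coset representatives, which in \cite{paris,paolini-notes} serves to
describe the universal cover and to contract its positive part. For an explicit
comparison of the Salvetti complex with a different model, the non-crossing
partition complex in finite type, see \cite{bdw}.

\section{Preliminaries}

This section fixes the notation and states the classical results that we use.

\subsection{Coxeter and Artin groups}

Let $M=(m_{s,t})$ be a Coxeter matrix on a finite set $S$. The Artin group $A$
has generators $\sigma_s$ for $s\in S$, and relations
$\sigma_s\sigma_t\sigma_s\cdots=\sigma_t\sigma_s\sigma_t\cdots$ with $m_{s,t}$
factors on each side, whenever $s\neq t$ and $m_{s,t}\neq\infty$. Let $W$ be the
Coxeter group, $\ell$ its length function, and $W_T$ the subgroup generated by
$T\subseteq S$. Put $S^f=\{T\subseteq S\mid W_T\text{ is finite}\}$.

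The following facts are in \cite{bourbaki}. Each coset $wW_R$ has a unique
shortest element $u$, called \emph{$R$-minimal}, and $\ell(uv)=\ell(u)+\ell(v)$
for all $v\in W_R$. For $T\in S^f$ the group $W_T$ has a unique longest element
$w_T$, and $w_T^2=1$. If $R\subseteq T\in S^f$, then $w_T$ is the longest element
of $w_TW_R$, so it equals $uw_R$ with $u$ being $R$-minimal. Thus
\begin{equation}\label{eq:minimal}
  \text{the $R$-minimal element of $w_TW_R$ is $w_Tw_R$.}
\end{equation}

\subsection{Artin monoids}

The Artin monoid $A^+$ is the monoid with the same presentation as $A$. The
relations preserve the length of a word and the set of its letters. Hence $A^+$
has an additive length function $\ell$, and the submonoid $A_T^+$ generated by
$\{\sigma_s\mid s\in T\}$ contains every factor of each of its elements.

Reading a reduced word for $w\in W$ in $A^+$ gives an element $\tau(w)$ which is
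independent of the chosen word \cite[Chapter IV, \S1.5]{bourbaki}. Therefore
\begin{equation}\label{eq:lift}
  \tau(uv)=\tau(u)\tau(v)\quad\text{if $u$ is $R$-minimal and $v\in W_R$.}
\end{equation}
We call \emph{fundamental} the elements $\Delta_T=\tau(w_T)$ for $T\in S^f$,
including $\Delta_\varnothing=1$. Write $a\preceq b$ if $b\in A^+a$, and let
$I(a)=\{s\in S\mid\sigma_s\preceq a\}$.

\begin{theorem}[\cite{brieskorn-saito}]\label{thm:bs}
  The monoid $A^+$ is cancellative. For all $a\in A^+$ we have $I(a)\in S^f$,
  and for $T\in S^f$ we have $\Delta_T\preceq a$ if and only if
  $T\subseteq I(a)$.
\end{theorem}

In particular $\Delta_R\preceq\Delta_T$ if and only if $R\subseteq T$.

\subsection{The Salvetti complex and the
\texorpdfstring{$K(\pi,1)$}{K(pi,1)} conjecture}

We follow \cite[Section 3]{paris}; see also \cite{salvetti}. Order $W\times S^f$
by declaring $(v,T)\geq(u,R)$ when $T\supseteq R$ and $v^{-1}u$ is an $R$-minimal
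element of $W_T$. Let $\sal(M)$ be the simplicial complex whose simplices are the
chains
\begin{equation}\label{eq:chain}
  (v_0,T_0)>(v_1,T_1)>\dots>(v_n,T_n).
\end{equation}
In such a chain $T_0\supsetneq\dots\supsetneq T_n$. The group $W$ acts freely by
left multiplication on the $v_i$, and by the \emph{Salvetti complex} we mean the
quotient $\bsal(M)=\sal(M)/W$. Its simplices correspond to the chains
\eqref{eq:chain} with $v_0=1$.

For $T\in S^f$, the open simplices with $T_0=T$ form an open cell $\bar C(T)$ of
dimension $|T|$. These cells give a CW structure on $\bsal(M)$, in which
$\bar C(T)$ is attached to the cells $\bar C(R)$ with $R\subsetneq T$. The complex
$\bsal(M)$ has fundamental group $A$, and it is homotopy equivalent to the orbit
space $N(M)$ of the complement of the complexified reflection arrangement. The
$K(\pi,1)$ conjecture is the statement that these spaces are aspherical.

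\subsection{Discrete Morse theory}

Let $K$ be a CW complex. Consider the graph with an edge from each cell down to
each of its faces of codimension one. A \emph{matching} $\M$ is a set of pairwise
disjoint edges, each of which joins a cell to a regular face. It is
\emph{acyclic} if the graph $G_K^\M$ obtained by reversing these edges has no
directed cycle. Unmatched cells are \emph{essential}. We call a subcomplex
\emph{saturated} if it contains the partner of each of its matched cells.

Let $\M$ be acyclic, and let $K$ be the union of an increasing sequence of finite
saturated subcomplexes. The \emph{Morse complex} $K_\M$ and a map
$f\colon K\to K_\M$ are defined together by recursion. On a matched pair, $f$ is
the elementary collapse followed by the part of $f$ already defined. For an
essential cell $c$ with attaching map $\alpha$, one attaches a cell $e_c$ to
$K_\M$ along $f\circ\alpha$, and extends $f$ by the identity of the disk.

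\begin{theorem}[{\cite{batzies}; see \cite[Section 3]{ozornova}}]\label{thm:morse}
  The map $f\colon K\to K_\M$ is a homotopy equivalence, and by construction it
  has the following properties.
  \begin{enumerate}[(i)]
    \item The cells of $K_\M$ are the $e_c$, for $c$ essential. If $\Phi$ is the
    characteristic map of $c$, then $f\circ\Phi$ is the characteristic map of
    $e_c$.
    \item If $L$ is a saturated subcomplex, then the cells $e_c$ with
    $c\subseteq L$ form a subcomplex of $K_\M$ which contains $f(L)$.
  \end{enumerate}
\end{theorem}

\section{The classifying space of Artin monoids}

The classifying space $Z=BA^+$ is the geometric realization of the nerve of
$A^+$. The $n$-simplices of the nerve are the tuples $[x_1|\dots|x_n]$ of elements
of $A^+$. The two \emph{outer} faces are obtained by dropping $x_1$ or $x_n$, and
the \emph{inner} faces by multiplying two adjacent entries. The cells of $Z$ are
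the tuples with no entry equal to $1$, and all faces of such a tuple are again
cells.

Set $p_i=x_{i+1}\cdots x_n$. By cancellativity, a cell is the same thing as a
chain
\[ p_0\succ p_1\succ\dots\succ p_n=1. \]
We call the $p_i$ its \emph{terms}, and $p_0$ its \emph{product}. An inner face
is obtained by deleting a term other than $p_0$ and $p_n$. The product of an outer
face is a proper factor of $p_0$. A \emph{flag} is a cell whose terms are all
fundamental, say $p_i=\Delta_{T_i}$ with
$T_0\supsetneq\dots\supsetneq T_n=\varnothing$.

We now describe Ozornova's matching in this language. Fix a total order on $S$.

\begin{definition}\label{def:pivot}
  The \emph{label} and the \emph{pivot} of a cell $c$ of $Z$ are as follows.
  \begin{enumerate}[(1)]
    \item If $c$ is not a flag, its label is its smallest non-fundamental term
    $p$, and its pivot is $\Delta_{I(p)}$.
    \item If $c$ is a flag, its label is the word $s_1\cdots s_m$ obtained by
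    listing the blocks $T_{n-1}\setminus T_n,\ \dots,\ T_0\setminus T_1$ one after
    the other, each in decreasing order. Its pivot is
    $\Delta_{\{s_1,\dots,s_k\}}$, where $k$ is the first index with
    $s_k>s_{k+1}$. If the word is increasing, there is no pivot.
  \end{enumerate}
\end{definition}

For each $T\in S^f$ there is exactly one flag with product $\Delta_T$ and
increasing label. We denote it by $c_T$. Its blocks are singletons, so
$\dim c_T=|T|$.

\begin{lemma}[cf.\ \cite{ozornova,paolini}]\label{lemma:matching}
  Pair each cell having a pivot with the cell obtained by deleting the pivot if
  it is a term, and by inserting it otherwise. This defines an acyclic matching
  $\M$ on $Z$. Matched cells have the same product, and the essential cells are
  the $c_T$.
\end{lemma}

\begin{proof}
  In case (1) we have $1\prec\Delta_{I(p)}\prec p$. Any term below $p$ is some
  $\Delta_R$ with $R\subseteq I(p)$, so it is $\preceq\Delta_{I(p)}$. Hence the
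  pivot can be inserted or deleted, and this changes neither the product nor the
  label. The same holds in case (2), where we are splitting a block, or merging
  two blocks, between the letters $s_k>s_{k+1}$. Since the label determines the
  pivot, the pairing is an involution. The smaller cell of a pair occurs only once
  among the faces of the larger one, so it is a regular face.

  Suppose that $G_Z^\M$ has a directed cycle. No edge increases the length of the
  product, and passing to an outer face decreases it. So the product is constant
  along the cycle, and each step inserts a pivot or deletes a term. Order the
  labels of type (1) by $\preceq$, those of type (2) lexicographically, and put
  the former below the latter. Inserting a pivot preserves the label. Deleting a
  term preserves or increases it: this is clear in case (1), and in case (2) a
  segment of the word gets rearranged in decreasing order. Therefore all cells of
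  the cycle have the same label, and so the same pivot $q$. Some step raises the
  dimension, and thus inserts $q$. But no step deletes $q$, because the edges
  which would do so have been reversed. This is a contradiction.
\end{proof}

\begin{remark}
  This is the matching $\M_1\cup\M_2$ of \cite[Section 4]{paolini}. Indeed, $\M_1$
  deletes the term just below the smallest non-fundamental term $p$ when that
  term is $\Delta_{I(p)}$, which is case (1). For a flag, $\M_2$ takes the longest
  initial run of singleton blocks $s_1<\dots<s_j$, and deletes
  $\Delta_{\{s_1,\dots,s_j\}}$ when the maximum $s_{j+1}$ of the next block is
  smaller than $s_j$. This happens exactly when the pivot of case (2) is a term,
  and then $j=k$.
\end{remark}

Bounding the length of the product gives an exhaustion of $Z$ by finite saturated
subcomplexes. So we have a Morse complex $Y=Z_\M$, with a cell $e_T=e_{c_T}$ of
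dimension $|T|$ for each $T\in S^f$, and a homotopy equivalence $f\colon Z\to Y$.
For $\F\subseteq S^f$ let $Y_\F$ be the union of the $e_T$ with $T\in\F$. We write
$Y_{\leq T}$ and $Y_{<T}$ when $\F$ consists of all subsets, or of all proper
subsets, of $T$.

\begin{lemma}\label{lemma:lower}
  For $T\in S^f$, let $L_T$ be the union of the following cells of $Z$:
  \begin{enumerate}[(a)]
    \item the cells whose product lies in $A_T^+$ and is shorter than $\Delta_T$;
    \item the flags with product $\Delta_T$, except $c_T$.
  \end{enumerate}
  Then $L_T$ is a subcomplex containing the boundary of $c_T$, and
  $f(L_T)\subseteq Y_{<T}$.
\end{lemma}

\begin{proof}
  Faces of cells of type (a) are of type (a). For any flag with product
  $\Delta_T$, the outer faces are of type (a), and the inner faces are of type (b)
  because their dimension is less than $|T|$. This proves the first claim. Since
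  $\M$ preserves products and pairs flags with flags, $L_T$ is saturated. Its
  essential cells are the $c_R$ with $R\subsetneq T$, so the second claim follows
  from Theorem \ref{thm:morse}(ii).
\end{proof}

In particular $e_T$ is attached to $Y_{<T}$. So $Y_\F$ is a subcomplex whenever
$\F$ is \emph{closed under inclusion}, that is, contains all subsets of its
members.

\section{The Salvetti complex and Artin monoids}

In this section we compare $Y$ with the Salvetti complex. Along the way we will
recover Dobrinskaya's result, which reads as follows.

\begin{theorem}[\cite{dobrinskaya}]\label{thm:dobrinskaya}
  The spaces $N(M)$ and $BA^+$ are homotopy equivalent. Consequently, the natural
  map $BA^+\to BA$ is a homotopy equivalence exactly when $A$ satisfies the
  $K(\pi,1)$ conjecture.
\end{theorem}

Write $X=\bsal(M)$, and define $X_\F=\bsal_\F(M)$, $X_{\leq T}$ and $X_{<T}$ as we
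did for $Y$, using the cells $\bar C(T)$. To a chain \eqref{eq:chain} we assign
the possibly degenerate simplex
\[
  \big[\,\tau(v_0^{-1}v_1)\,\big|\,\tau(v_1^{-1}v_2)\,\big|\,\dots\,\big|\,
  \tau(v_{n-1}^{-1}v_n)\,\big]
\]
of $Z$. For $i<j<k$, the element $v_i^{-1}v_j$ is $T_j$-minimal and
$v_j^{-1}v_k\in W_{T_j}$, so \eqref{eq:lift} gives
\begin{equation}\label{eq:cocycle}
  \tau(v_i^{-1}v_j)\,\tau(v_j^{-1}v_k)=\tau(v_i^{-1}v_k).
\end{equation}
Hence the assignment commutes with the face maps. It is also $W$-invariant, so it
defines a map $\varphi\colon X\to Z$. Set $g=f\circ\varphi\colon X\to Y$.

The next lemma is the main point of the proof.

\begin{lemma}\label{lemma:one-simplex}
  For each $T\in S^f$, the cell $\bar C(T)$ contains an open $|T|$-simplex
  $\theta_T$ such that $\varphi(\theta_T)=c_T$ and
  $\varphi(\bar C(T)\setminus\theta_T)\subseteq L_T$.
\end{lemma}

\begin{proof}
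  The open simplices of $\bar C(T)$ are the chains \eqref{eq:chain} with
  $(v_0,T_0)=(1,T)$. By \eqref{eq:cocycle}, the image of such a chain has terms
  $p_i=\tau(v_i^{-1}v_n)$, possibly with repetitions. Its product is $\tau(v_n)$,
  where $v_n\in W_T$. If $v_n\neq w_T$, the image is therefore a cell of $L_T$ of
  type (a).

  Suppose that $v_n=w_T$. Then $v_i$ is the $T_i$-minimal element of
  $w_TW_{T_i}$, so $v_i=w_Tw_{T_i}$ by \eqref{eq:minimal}. It follows that
  $T_n=\varnothing$ and that $p_i=\Delta_{T_i}$ for all $i$. Thus the image is a
  flag with product $\Delta_T$, and this flag determines the chain. Conversely,
  given $T=T_0\supsetneq\dots\supsetneq T_n=\varnothing$, the elements
  $v_i=w_Tw_{T_i}$ do define a chain, because $v_{i-1}^{-1}v_i=w_{T_{i-1}}w_{T_i}$
  is a $T_i$-minimal element of $W_{T_{i-1}}$ by \eqref{eq:minimal}.

  So $\varphi$ gives a dimension-preserving bijection from the chains with
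  $v_n=w_T$ to the flags with product $\Delta_T$. One of these flags is $c_T$, and
  the others are the cells of $L_T$ of type (b).
\end{proof}

By Lemma \ref{lemma:lower} we obtain
\begin{equation}\label{eq:g}
  g(\theta_T)=e_T,\qquad g(\bar C(T)\setminus\theta_T)\subseteq Y_{<T}.
\end{equation}
In particular $g(X_\F)\subseteq Y_\F$ for every $\F$ closed under inclusion.

To conclude we need two textbook facts: the gluing lemma \cite[7.5.7]{brown}, and
the homotopy extension and lifting property \cite[Chapter 10, \S3]{may}. We only
use them for a single cell.

\begin{lemma}[\cite{brown,may}]\label{lemma:homotopy}
  Let $h\colon U\to V$ be a homotopy equivalence of CW complexes, and let
  $\alpha\colon S^{n-1}\to U$ be a map.
  \begin{enumerate}[(i)]
    \item The map $h\cup\id\colon U\cup_\alpha D^n\to V\cup_{h\circ\alpha}D^n$ is
    a homotopy equivalence.
    \item Given $\Phi\colon D^n\to V$, every homotopy from $\Phi|_{S^{n-1}}$ to
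    $h\circ\alpha$ extends to a homotopy from $\Phi$ to $h\circ\tilde\alpha$, for
    some extension $\tilde\alpha\colon D^n\to U$ of $\alpha$.
  \end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:g}
  For every $\F\subseteq S^f$ closed under inclusion, the restriction
  $g\colon X_\F\to Y_\F$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
  We use induction on $|\F|$. If $|\F|\leq1$, the two spaces are both empty or
  both a point. Otherwise let $T$ be maximal in $\F$, and put
  $\F'=\F\setminus\{T\}$ and $U=X_\F\setminus\theta_T$.

  The space $X_\F$ is obtained by attaching a single cell to $X_{\F'}$, namely
  $\bar C(T)$, and also by attaching a single cell to $U$, namely $\theta_T$. So
  the complement in $X_\F$ of a point of $\theta_T$ deformation retracts both onto
  $X_{\F'}$ and onto $U$. Hence the inclusion $X_{\F'}\subseteq U$ is a homotopy
  equivalence. By \eqref{eq:g} we have $g(U)\subseteq Y_{\F'}$, and the induction
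  hypothesis now shows that $g\colon U\to Y_{\F'}$ is a homotopy equivalence.

  The simplicial map $\varphi$ carries the characteristic map of $\theta_T$ to
  that of $c_T$, and $f$ carries the latter to that of $e_T$ by Theorem
  \ref{thm:morse}(i). Therefore $g\colon X_\F\to Y_\F$ is the map $g|_U\cup\id$ of
  Lemma \ref{lemma:homotopy}(i), and it is a homotopy equivalence.
\end{proof}

Taking $\F=S^f$, we see that $\varphi\colon\bsal(M)\to BA^+$ is a homotopy
equivalence, because $f$ and $f\circ\varphi$ are. This proves the first assertion
of Theorem \ref{thm:dobrinskaya}. The second follows from Whitehead's theorem,
since $BA^+\to BA$ induces an isomorphism of fundamental groups.

For Paolini's theorem it only remains to invert $g$ compatibly with the
subcomplexes.

\begin{theorem}[\cite{paolini}]\label{thm:main}
  Let $M$ be any Coxeter matrix. There is a homotopy equivalence
  $\psi\colon Y\to\bsal(M)$ which, for each $\F\subseteq S^f$ closed under
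  inclusion, maps $Y_\F$ into $\bsal_\F(M)$ and restricts to a homotopy
  equivalence $Y_\F\to\bsal_\F(M)$.
\end{theorem}

\begin{proof}
  We define $\psi$ and a homotopy $H$ from $\id_Y$ to $g\circ\psi$ on the cells
  $e_T$, by induction on $|T|$, in such a way that
  \[
    \psi(Y_{\leq T})\subseteq X_{\leq T},\qquad
    H(Y_{\leq T}\times[0,1])\subseteq Y_{\leq T}.
  \]
  On the vertex $e_\varnothing$ there is only one choice. For $T\neq\varnothing$,
  let $\Phi\colon D^n\to Y_{\leq T}$ be the characteristic map of $e_T$ and
  $\beta\colon S^{n-1}\to Y_{<T}$ its attaching map. By Proposition \ref{prop:g},
  we can apply Lemma \ref{lemma:homotopy}(ii) to
  $g\colon X_{\leq T}\to Y_{\leq T}$, with $\alpha=\psi\circ\beta$ and with the
  homotopy $H\circ(\beta\times\id)$. This extends $\psi$ and $H$ over $e_T$ as
  required.

  Now let $\F$ be closed under inclusion. Then $\psi(Y_\F)\subseteq X_\F$, and $H$
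  restricts to a homotopy within $Y_\F$. So $\psi\colon Y_\F\to X_\F$ is a right
  homotopy inverse of the homotopy equivalence $g\colon X_\F\to Y_\F$, and is
  therefore a homotopy equivalence.
\end{proof}

The comparison of chain complexes, with which \cite{paolini} answers a question of
Ozornova, can be read off directly. By \eqref{eq:g}, the map $g$ is cellular and
sends $\bar C(T)$ into the $(|T|-1)$-skeleton of $Y$, except for the simplex
$\theta_T$, which it maps homeomorphically onto $e_T$. Hence $g$ induces an
isomorphism of cellular chain complexes, given by $\bar C(T)\mapsto\pm e_T$. Since
the homotopy $H$ preserves the skeleta, the inverse isomorphism is the one induced
by $\psi$.

\end{document}
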